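\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\BAAFA}{\mathsf{BAAFA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BSC}{\BFA(\sigma\textup{-closed}*\textup{ccc})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
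\newcommand{\HH}{\mathbf{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}

\title{The Bounded Axiom A Forcing Axiom decides the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bounded forcing axiom for iterations of a $\sigma$-closed and a ccc poset implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and yields a definable well-ordering of $\pow(\omega_1)$. In particular, so does the Bounded Axiom A Forcing Axiom.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
Todor\v{c}evi\'c and Veli\v{c}kovi\'c proved that the Proper Forcing Axiom implies $2^{\aleph_0}=\aleph_2$ (see \cite{bekkali,velickovic}). Only a small part of $\PFA$ is needed for this, namely the forcing axiom for iterations $\PP*\dot\QQ$ in which $\PP$ is $\sigma$-closed and $\dot\QQ$ is ccc.

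The hypothesis can also be weakened in a different direction. A \emph{bounded} forcing axiom \cite{goldstern-shelah} only provides filters meeting antichains of size at most $\aleph_1$. Moore \cite{moore-mrp} proved that the Bounded Proper Forcing Axiom, $\BPFA$, still implies $2^{\aleph_0}=\aleph_2$. He did so by coding reals by ordinals below $\omega_2$, which also gives a definable well-ordering.

\medskip

Such well-orderings make it possible to carry out recursive constructions definably. Fischer, Schrittesser and Weinert \cite{fsw} use one to obtain a $\mathbf{\Pi}^1_2$ MAD family from $\BPFA$ and an anti-large cardinal assumption. They ask whether $\BPFA$ can be replaced there by $\BAAFA$, the bounded forcing axiom for Axiom A posets, which is strictly weaker \cite{weinert}.

Behind this lies a more basic problem, in which no anti-large cardinal assumption is made: does $\BAAFA$ code reals by ordinals, and does it place any upper bound on the continuum? To our knowledge this has been open.

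\medskip

We show that the two weakenings of $\PFA$ above can be made simultaneously. Write $\BSC$ for the bounded forcing axiom for iterations of a $\sigma$-closed poset followed by a ccc poset.

\begin{theorem}\label{t.main}
Suppose $\BSC$ holds. Then $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. Moreover, $\pow(\omega_1)$ has a well-ordering of length $\omega_2$ which is $\Delta_2$-definable over $\HH(\omega_2)$ from a subset of $\omega_1$.
\end{theorem}

Neither factor of the iteration can be omitted. The forcing axiom for $\sigma$-closed posets is a theorem of $\ZFC$. The one for ccc posets is $\MA_{\aleph_1}$, which is consistent with an arbitrarily large continuum.

\begin{corollary}\label{c.main}
Suppose $\BAAFA$ holds, or just $\BSC$. Then $2^{\aleph_0}=\aleph_2$ and $\mathbf L(\pow(\omega_1))$ satisfies the Axiom of Choice. Every infinite MAD family has size $\aleph_2$, and some such family is definable over $\HH(\omega_2)$ from a subset of $\omega_1$.
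\end{corollary}

Axiom A posets are $\alpha$-proper for every countable $\alpha$. So every bounded forcing axiom in the $\alpha$-proper hierarchy studied in \cite{afms} decides the continuum. The coding also has the following consequence.

\begin{corollary}\label{c.rigid}
Let $V\subseteq W$ be transitive models of $\ZFC$ with the same $\omega_1$ and the same $\omega_2$, such that $\HH(\omega_2)^V\prec_{\Sigma_1}\HH(\omega_2)^W$. If $W$ satisfies $\BSC$, then every subset of $\omega_1$ in $W$ belongs to $V$.
\end{corollary}

For example, an Axiom A forcing which adds a real to a model of $\BAAFA$ must either collapse $\omega_2$ or destroy $\BAAFA$.

\medskip

\paragraph{B}
The earlier proofs do not apply under our hypothesis. Those from the unbounded axiom read their codes off an auxiliary object of size $\aleph_2$, which a bounded axiom cannot use as a parameter. Todor\v{c}evi\'c \cite{todorcevic} removed this parameter under Bounded Martin's Maximum. Moore \cite{moore-mrp} and Caicedo and Veli\v{c}kovi\'c \cite{caicedo-velickovic} did so under $\BPFA$. These proofs force a prescribed pattern to hold along an entire club, and the posets which do this are in general not $\omega$-proper.

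We borrow from both lines of work. From \cite{moore-mrp,caicedo-velickovic} we take the idea of collapsing a countable set of ordinals to its order type and comparing a smaller set with a fixed ladder there. From the proofs using $\PFA$ and open colorings (see \cite{bekkali,moore-oca}) we take the idea of coding by homogeneous sets and by countable decompositions into such sets. Lemma~\ref{l.blocks} is a variant of the familiar method for spreading a countable subset of $\omega_2$ over prescribed intervals, as in \cite{velickovic}.

What is new is a coloring of pairs which depends only on the ordinal being used as a code, together with the proof that after a $\sigma$-closed collapse of $\omega_2$ it can be made to code any given real by ccc forcing. That proof applies $\MA_{\aleph_1}$ in the ground model, before the collapse.

In one respect we obtain less than is known under $\BPFA$. The well-ordering of \cite{caicedo-velickovic} is $\Delta_1$, and this is the form used in \cite{fsw}. Ours, like that of \cite{moore-mrp}, is only shown to be $\Delta_2$.

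\medskip

\paragraph{C}
In \S2 we collect the facts we need about bounded forcing axioms. In \S3 we define when an ordinal codes a real, and show that no ordinal codes two reals. In \S4 we show how to force that a given real has a code, and we deduce Theorem~\ref{t.main} and its corollaries. Some questions are listed in \S5.

\section{Bounded forcing axioms and $\Sigma_1$ absoluteness}

For a class $\Gamma$ of posets, $\BFA(\Gamma)$ is the following statement. Given $\PP\in\Gamma$ and $\aleph_1$ many maximal antichains in the regular open algebra of $\PP$, each of size at most $\aleph_1$, some filter on that algebra meets all of them. We use it through a theorem of Bagaria.

\begin{fact}[\cite{bagaria}]\label{f.bagaria}
Suppose $\BFA(\Gamma)$ holds and $\PP\in\Gamma$. If $\PP$ forces a $\Sigma_1$ statement with parameters in $\HH(\omega_2)$, then that statement is true.
\end{fact}

An iteration $\PP*\dot\QQ$ of a $\sigma$-closed and a ccc poset satisfies Axiom A. This is witnessed by letting $(p,\dot q)\leq_n(p',\dot q')$, for $n\geq1$, mean that $p\leq p'$ and $\dot q=\dot q'$. Also, the first factor may be trivial. Hence
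\[
\BPFA\ \Rightarrow\ \BAAFA\ \Rightarrow\ \BSC\ \Rightarrow\ \MA_{\aleph_1}.
\]
To pass from reals to subsets of $\omega_1$ we use almost disjoint coding.

\begin{fact}[\cite{martin-solovay}]\label{f.adc}
Assume $\MA_{\aleph_1}$, and let $\la b_\xi:\xi<\omega_1\ra$ be pairwise almost disjoint infinite subsets of $\omega$. Then every subset of $\omega_1$ has the form
\[
S_r=\{\xi<\omega_1: r(n)=1\text{ for infinitely many }n\in b_\xi\}
\]
for some $r\in2^\omega$. In particular $2^{\aleph_0}=2^{\aleph_1}$. Furthermore, there is no infinite MAD family of size at most $\aleph_1$.
\end{fact}

\section{Ladders, filtrations, and codes}

Limit ordinals are always nonzero. For a set $Y$ of ordinals, $\pi_Y\colon Y\to\otp(Y)$ denotes the order isomorphism.

\begin{notation}\label{n.parameters}
The following objects are chosen arbitrarily and stay fixed.
\begin{enumerate}
\item For each limit $\zeta<\omega_1$, a cofinal set $C_\zeta\subseteq\zeta$ of order type $\omega$.
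\item For each $\beta<\omega_1$, an injection $e_\beta\colon\beta+1\to\omega$.
\item For each $t\in2^{<\omega}$, an integer $l_t>|t|$, such that the intervals of integers $J_t=[l_t,\,l_t+|t|]$ are pairwise disjoint.
\end{enumerate}
For $r\in2^\omega$ and $k\in\omega$ let
\[
W(r,k)=\bigcup_{m\geq k}J_{r\res m}.
\]
\end{notation}

A single element of $W(r,k)$ determines $r\res k$. That is,
\begin{equation}\label{e.disjoint}
r\res k\neq r'\res k\ \Rightarrow\ W(r,k)\cap W(r',k)=\emptyset.
\end{equation}

The ladder $C_\zeta$ cuts $\zeta$ into $\omega$ many pieces. Our coloring counts how many of them a given set meets, for a suitably selected $\zeta$.

\begin{definition}\label{d.count}
Let $\beta<\omega_1$, $Z\subseteq\beta$ and $k\in\omega$.
\begin{enumerate}
\item For a countable limit ordinal $\zeta>\sup Z$, let $n_\zeta(Z)$ be the size of the finite set
\[
\{\,|C_\zeta\cap\alpha| : \alpha\in Z\,\}.
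\]
\item A limit ordinal $\zeta$ is \emph{eligible} for $(Z,\beta,k)$ if $\sup Z<\zeta\leq\beta$ and $n_\zeta(Z)>k$.
\item If some ordinal is eligible, let $\chi(Z,\beta,k)=n_\zeta(Z)$, where $\zeta$ is the eligible ordinal for which $e_\beta(\zeta)$ is least. Otherwise let $\chi(Z,\beta,k)=0$.
\end{enumerate}
\end{definition}

A \emph{filtration} of an ordinal $\kappa$ is a continuous, $\subseteq$-increasing sequence $\vec N=\la N_\xi:\xi<\omega_1\ra$ of countable sets whose union is $\kappa$. Repetitions are allowed. An ordinal has a filtration exactly if it is below $\omega_2$, and any two filtrations of the same ordinal agree on a club of indices.

\begin{definition}\label{d.code}
Let $r\in2^\omega$ and let $\vec N$ be a filtration. A pair $\xi<\eta$ of countable ordinals is \emph{$r$-good} for $\vec N$ if
\[
\chi\big(\pi_{N_\eta}[N_\xi],\ \otp(N_\eta),\ e_\eta(\xi)\big)\in W\big(r,e_\eta(\xi)\big).
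\]
An ordinal $\kappa$ \emph{codes} $r$ if there are a filtration $\vec N$ of $\kappa$ and a map $\varphi\colon\omega_1\to\omega$ such that every pair $\xi<\eta$ with $\varphi(\xi)=\varphi(\eta)$ is $r$-good for $\vec N$.
\end{definition}

\begin{lemma}\label{l.sigma-1}
The relation ``$\kappa$ codes $r$'' is $\Sigma_1$ in $\omega_1$ and the objects of Notation~\ref{n.parameters}. It is preserved when passing to an outer model with the same $\omega_1$.
\end{lemma}

\begin{proof}
Quantify existentially over $\vec N$, $\varphi$, the sequence $\la\pi_{N_\eta}:\eta<\omega_1\ra$, and a transitive set containing the sets and integers computed from these in Definitions~\ref{d.count} and~\ref{d.code}. Express the countability of $N_\eta$ by $\otp(N_\eta)<\omega_1$. All remaining quantifiers can then be bounded.
\end{proof}

\begin{lemma}\label{l.unique}
An ordinal codes at most one real.
\end{lemma}

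\begin{proof}
Suppose that $(\vec N,\varphi)$ and $(\vec N',\varphi')$ witness that $\kappa$ codes $r$ and $r'$, respectively, and that $r\res k\neq r'\res k$. The two filtrations agree on a club. Let $X$ be an uncountable subset of this club on which both $\varphi$ and $\varphi'$ are constant, and pick $\eta\in X$ with $X\cap\eta$ infinite. As $e_\eta$ is injective, some $\xi\in X\cap\eta$ has $e_\eta(\xi)\geq k$.

Since $N_\xi=N'_\xi$ and $N_\eta=N'_\eta$, both filtrations assign the same value of $\chi$ to this pair. That value lies in $W(r,e_\eta(\xi))$ and in $W(r',e_\eta(\xi))$, contradicting \eqref{e.disjoint}.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

Theorem~\ref{t.main} will follow quickly from the next result, which needs only a weak consequence of $\MA_{\aleph_1}$.

\begin{theorem}\label{t.forcing}
Assume $\MA_{\aleph_1}$ for countable posets, and let $\kappa=\omega_2$. There is a $\sigma$-closed poset $\PP$ with the following property. For each $r\in2^\omega$ there is a $\PP$-name $\dot\QQ_r$ for a ccc poset of size $\aleph_1$ such that $\PP*\dot\QQ_r$ forces that $\kappa$ codes $r$.
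\end{theorem}

The poset $\PP$ adds a filtration of $\kappa$, and $\dot\QQ_r$ adds $\varphi$ by finite approximations. All the work goes into the countable chain condition. Throughout, $\theta$ is a sufficiently large regular cardinal.

\subsection{Collapsing $\omega_2$}

\begin{notation}\label{n.f}
Fix surjections $f_\alpha\colon\omega_1\to\alpha$ for $0<\alpha<\omega_2$. Call a countable set $N\subseteq\omega_2$ \emph{saturated} if $N\cap\omega_1$ is an ordinal and
\[
N\cap\alpha=f_\alpha[N\cap\omega_1]\qquad\text{for all }\alpha\in N\setminus\{0\}.
\]
\end{notation}

If $M\prec\HH(\theta)$ is countable and contains the sequence of the maps $f_\alpha$, then $M\cap\omega_2$ is saturated. So every countable subset of $\omega_2$ is contained in a saturated set. The union of an increasing $\omega$-sequence of saturated sets is saturated.

\begin{definition}
The conditions of $\PP$ are the empty sequence and the continuous, $\subseteq$-increasing sequences of saturated sets whose length is a countable successor ordinal. They are ordered by end-extension, longer sequences being stronger.
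\end{definition}

The poset $\PP$ is $\sigma$-closed: if the union of a descending $\omega$-sequence of conditions has limit length, put the union of its terms on top. A condition can be extended beyond any countable length by repeating its last term. It can also be extended so that its last term includes any given countable subset of $\omega_2$. Thus the union of the generic filter is a filtration of $\kappa$, which we call the \emph{generic filtration}.

\subsection{Spreading a countable set over intervals}

In this subsection and the next, an \emph{interval} is a set $[\alpha,\alpha']$ with $\alpha\leq\alpha'<\omega_2$. We write $(\exists^\infty I)\,\psi(I)$ to mean that for every $\alpha<\omega_2$ there is an interval $I$ with $\min I>\alpha$ which satisfies $\psi$.

Let $\mathcal T$ be a set of triples $(a,X,Y)$, where $a$ is a finite subset of $\omega_1$ and $X\subseteq Y$ are countable subsets of $\omega_2$. For $\sigma<\omega_2$ and intervals $I_1,\dots,I_L$, let $\Psi_{\mathcal T}(a,\sigma,I_1,\dots,I_L)$ be the statement:
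\begin{quote}
there are $X,Y$ such that $(a,X,Y)\in\mathcal T$, the set $X$ meets each of $I_1,\dots,I_L$, and $Y\subseteq\sigma\cup I_1\cup\dots\cup I_L$.
\end{quote}

\begin{lemma}\label{l.blocks}
Suppose every countable subset of $\omega_2$ is contained in $X$ for some $(a,X,Y)\in\mathcal T$. Then there are $a$ and $\sigma<\omega_2$ such that for every integer $L\geq1$,
\begin{equation}\label{e.blocks}
(\exists^\infty I_1)\cdots(\exists^\infty I_L)\ \Psi_{\mathcal T}(a,\sigma,I_1,\dots,I_L).
\end{equation}
\end{lemma}

\begin{proof}
Choose elementary submodels $K_0,K_1,\dots$ of $\HH(\theta)$, each of size $\aleph_1$, such that:
\begin{itemize}
\item $\omega_1\cup\{\mathcal T\}\subseteq K_0$ and $K_j\cup\{K_j\}\subseteq K_{j+1}$;
\item each $\delta_j=K_j\cap\omega_2$ is an ordinal of cofinality $\omega_1$.
\end{itemize}
Take $(a,X,Y)\in\mathcal T$ with $\delta_j\in X$ for all $j$. As $Y$ is countable, $Y\cap\delta_j$ is bounded in $\delta_j$. Put $\sigma=\sup(Y\cap\delta_0)+1$. Both $a$ and $\sigma$ belong to $K_0$.

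Given $L$, let
\[
H_j=[\delta_{j-1},\,\sup(Y\cap\delta_j)]\quad(1\leq j<L),\qquad H_L=[\delta_{L-1},\,\sup Y].
\]
Then $H_j\in K_j$ for $j<L$, and $\Psi_{\mathcal T}(a,\sigma,H_1,\dots,H_L)$ holds. We show by downward induction on $j\leq L$ that
\[
(\exists^\infty I_{j+1})\cdots(\exists^\infty I_L)\ \Psi_{\mathcal T}(a,\sigma,H_1,\dots,H_j,I_{j+1},\dots,I_L).
\]
We have just seen this for $j=L$. Suppose it holds for some $j\geq1$, and consider the set of all intervals which can replace $H_j$ in this statement. This set is definable from parameters in $K_{j-1}$. If the minima of its members were bounded in $\omega_2$, they would therefore have a bound below $\delta_{j-1}$. But $H_j$ is a member and $\min H_j=\delta_{j-1}$. So the minima are unbounded, which is the statement for $j-1$.

The case $j=0$ is \eqref{e.blocks}.
\end{proof}

\subsection{The countable chain condition}

\begin{lemma}\label{l.rectangle}
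Assume $\MA_{\aleph_1}$ for countable posets, and let $r\in2^\omega$. Then $\PP$ forces the following. In every uncountable family of pairwise disjoint, nonempty finite subsets of $\omega_1$ there are members $a,b$ such that $\max a<\min b$ and every pair in $a\times b$ is $r$-good for the generic filtration.
\end{lemma}

\begin{proof}
Suppose $p_0$ forces that $\dot{\mathcal A}$ is such a family. It suffices to find an extension of $p_0$ which forces the conclusion for $\dot{\mathcal A}$. Let $M\prec\HH(\theta)$ be countable and contain $\PP$, $p_0$, $\dot{\mathcal A}$ and the sequence of the maps $f_\alpha$. Put
\[
\delta=M\cap\omega_1,\qquad\gamma=\sup(M\cap\omega_2).
\]
We shall find $a$ inside $M$ and $b$ outside $M$. The set $b$ will be decided last, so we first list everything about it that could matter.

For $\delta\leq\nu<\omega_1$ let
\[
Y_\nu=\bigcup\{f_\alpha[\nu]:\alpha\in M\cap\omega_2,\ \alpha>0\}.
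\]
Since $M\cap\omega_2$ is saturated and has no largest element, $M\cap\omega_2\subseteq Y_\nu\subseteq\gamma$. By the definition of saturation,
\begin{equation}\label{e.trace}
N\cap\gamma=Y_{N\cap\omega_1}\quad\text{for every saturated }N\supseteq M\cap\omega_2.
\end{equation}

A \emph{scenario} is a triple $s=(\eta,\nu,\beta)$ of countable ordinals with $\eta,\nu\geq\delta$ and $\beta\geq\otp(Y_\nu)$. There are $\aleph_1$ scenarios.

Let $\mathbb R$ be the countable poset $\{q\in\PP\cap M:q\leq p_0\}$. If $q\in\mathbb R$ and $\xi\in\dom(q)$, then $\xi<\delta$, and $q(\xi)$ is a subset of $M\cap\omega_2$ which is bounded in $\gamma$. We say that $(q,\xi)$ \emph{fits} the scenario $(\eta,\nu,\beta)$ if
\[
\chi\big(\pi_{Y_\nu}[q(\xi)],\ \beta,\ e_\eta(\xi)\big)\in W\big(r,e_\eta(\xi)\big).
\]
For a nonempty finite set $F$ of scenarios, let $D_F$ be the set of $q\in\mathbb R$ for which there is $a\subseteq\dom(q)$ such that $q\Vdash\check a\in\dot{\mathcal A}$ and $(q,\xi)$ fits $s$ for all $\xi\in a$ and $s\in F$.

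\begin{claim}\label{c.dense}
Each $D_F$ is dense in $\mathbb R$.
\end{claim}

\begin{proof}
Let $p\in\mathbb R$. For $s=(\eta_s,\nu_s,\beta_s)\in F$ write
\[
\pi_s=\pi_{Y_{\nu_s}},\qquad\zeta_s=\otp(Y_{\nu_s}),\qquad\Lambda_s=\pi_s^{-1}[C_{\zeta_s}].
\]
Here $\zeta_s$ is a limit ordinal, and $\Lambda_s$ is a cofinal subset of $\gamma$ of order type $\omega$. We shall arrange that Definition~\ref{d.count} selects $\zeta_s$, and that the resulting count lies in $J_{r\res m}$ for one large $m$.

\medskip

\emph{Step 1: the other ordinals which might be selected.}
Call a limit ordinal $\zeta\leq\beta_s$ an \emph{$s$-rival} if $e_{\beta_s}(\zeta)<e_{\beta_s}(\zeta_s)$. There are only finitely many. So we can choose $\gamma^*\in M\cap\omega_2$ and $k^*\in\omega$ such that for all $s\in F$,
\begin{align}
\pi_s(\gamma^*)&\geq\zeta&&\text{for each $s$-rival }\zeta<\zeta_s,\label{e.low}\\
k^*&\geq|C_\zeta\cap\zeta_s|+1&&\text{for each $s$-rival }\zeta>\zeta_s.\label{e.high}
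\end{align}
As each $e_{\eta_s}$ is injective, there is $\xi^*<\delta$ such that
\begin{equation}\label{e.k}
e_{\eta_s}(\xi)\geq k^*\qquad\text{whenever }\xi^*<\xi<\delta\text{ and }s\in F.
\end{equation}

\medskip

\emph{Step 2: the choice of $a$.}
Let
\[
\mathcal T=\big\{\big(a,\,q(\min a),\,q(\max a)\big):\ q\leq p,\ \ q\Vdash\check a\in\dot{\mathcal A},\ \ a\subseteq\dom(q),\ \ \min a>\xi^*\big\}.
\]
Then $\mathcal T\in M$. It satisfies the hypothesis of Lemma~\ref{l.blocks}. Indeed, given a countable $x\subseteq\omega_2$, extend $p$ to a condition $p'$ whose last term includes $x$. It is forced that some member of $\dot{\mathcal A}$ lies above $\xi^*$ and $\dom(p')$. Extend $p'$ to decide such a member and to have it in its domain.

By Lemma~\ref{l.blocks} and elementarity, there are $a,\sigma\in M$ satisfying \eqref{e.blocks} for all $L\geq1$. In particular $a\subseteq\delta$ and $\min a>\xi^*$. Choose an integer $m$ such that for all $s\in F$ and $\xi\in a$,
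\begin{equation}\label{e.m}
m\geq e_{\eta_s}(\xi)\qquad\text{and}\qquad m\geq|\Lambda_s\cap\sigma|+1.
\end{equation}
Put $L=l_{r\res m}$. Thus $L>m$ and $J_{r\res m}=[L,L+m]$.

\medskip

\emph{Step 3: the choice of intervals.}
We choose intervals $I_1,\dots,I_L\in M$ such that the following hold for each $j$, where $\max I_0$ is to be read as $\sigma$:
\begin{enumerate}[(a)]
\item $(\exists^\infty I'_{j+1})\cdots(\exists^\infty I'_L)\ \Psi_{\mathcal T}(a,\sigma,I_1,\dots,I_j,I'_{j+1},\dots,I'_L)$;
\item $\min I_j>\gamma^*$, and for each $s\in F$ there is $\lambda\in\Lambda_s$ with $\max I_{j-1}<\lambda<\min I_j$;
\item $I_j\cap\Lambda_s=\emptyset$ for each $s\in F$.
\end{enumerate}
Suppose $I_1,\dots,I_{j-1}$ have been chosen. The sets $\Lambda_s$ and $M\cap\omega_2$ are cofinal in $\gamma$. So there is $\alpha\in M\cap\omega_2$ such that every interval above $\alpha$ satisfies (b).

By (a) for $j-1$, or by \eqref{e.blocks} if $j=1$, there is an $\omega$-sequence of pairwise disjoint intervals above $\alpha$, each of which satisfies (a). By elementarity there is such a sequence in $M$. Its terms belong to $M$, and their union is bounded by an element of $M\cap\omega_2$. Below that element, $\bigcup_{s\in F}\Lambda_s$ has only finitely many points. Hence some term satisfies (c), and we take it as $I_j$.

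By (a) for $j=L$ and elementarity, there is $q\in\PP\cap M$ with $q\leq p$, $a\subseteq\dom(q)$ and $q\Vdash\check a\in\dot{\mathcal A}$, such that $q(\min a)$ meets every $I_j$ and $q(\max a)\subseteq\sigma\cup I_1\cup\dots\cup I_L$. Since $q$ is increasing, for every $\xi\in a$ we have
\begin{equation}\label{e.shape}
q(\xi)\text{ meets every }I_j,\qquad\text{and}\qquad q(\xi)\subseteq\sigma\cup I_1\cup\dots\cup I_L.
\end{equation}

\medskip

\emph{Step 4: verification that $q\in D_F$.}
Fix $\xi\in a$ and $s\in F$, and put $Z=\pi_s[q(\xi)]$ and $k=e_{\eta_s}(\xi)$. By \eqref{e.k} and \eqref{e.m} we have $k^*\leq k\leq m$. Also $\sup Z<\zeta_s$, because $q(\xi)$ is bounded in $\gamma$. For $\alpha\in q(\xi)$,
\[
|C_{\zeta_s}\cap\pi_s(\alpha)|=|\Lambda_s\cap\alpha|.
\]
By (c), the right-hand side is constant on each $I_j$. By (b), these $L$ constants are distinct and exceed $|\Lambda_s\cap\sigma|$. For $\alpha<\sigma$ the right-hand side is at most $|\Lambda_s\cap\sigma|$, so by \eqref{e.m} it takes at most $m$ values there. Now \eqref{e.shape} gives
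\[
L\leq n_{\zeta_s}(Z)\leq L+m.
\]
Hence $n_{\zeta_s}(Z)\in J_{r\res m}\subseteq W(r,k)$. Since $L>m\geq k$, the ordinal $\zeta_s$ is eligible for $(Z,\beta_s,k)$.

No $s$-rival $\zeta$ is eligible. If $\zeta<\zeta_s$, note that $q(\xi)$ has an element above $\gamma^*$, so $\sup Z\geq\zeta$ by \eqref{e.low}. If $\zeta>\zeta_s$, then $Z\subseteq\zeta_s$ and \eqref{e.high} give
\[
n_\zeta(Z)\leq|C_\zeta\cap\zeta_s|+1\leq k^*\leq k.
\]
Therefore $\chi(Z,\beta_s,k)=n_{\zeta_s}(Z)\in W(r,k)$. That is, $(q,\xi)$ fits $s$.
\renewcommand{\qedsymbol}{{\tiny Claim \ref{c.dense}.} $\Box$}
\end{proof}

The poset $\mathbb R$ is countable and there are at most $\aleph_1$ sets $D_F$. By our hypothesis, some filter $G\subseteq\mathbb R$ meets all of them. Compatible conditions in $\PP$ are comparable, so $G$ is a countable chain and has a lower bound in $\PP$. Extend this lower bound to a condition $p_1$ of length greater than $\delta$ whose last term includes $M\cap\omega_2$.

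Now find $q\leq p_1$ and $b\subseteq\dom(q)\setminus\dom(p_1)$ with $q\Vdash\check b\in\dot{\mathcal A}$. For $\eta\in b$, the set $q(\eta)$ is saturated and includes $M\cap\omega_2$. Put $\nu_\eta=q(\eta)\cap\omega_1$. By \eqref{e.trace}, $Y_{\nu_\eta}$ is an initial segment of $q(\eta)$. So
\[
F=\big\{\big(\eta,\ \nu_\eta,\ \otp q(\eta)\big):\eta\in b\big\}
\]
is a finite set of scenarios.

Take $q'\in G\cap D_F$, with witness $a$. Then $q\leq q'$, so $q$ forces that $a$ and $b$ both belong to $\dot{\mathcal A}$. Moreover $\max a<\delta\leq\min b$. For $\xi\in a$ and $\eta\in b$ we have
\[
\pi_{q(\eta)}[q(\xi)]=\pi_{Y_{\nu_\eta}}[q'(\xi)],
\]
because $q(\xi)=q'(\xi)$ is contained in the initial segment $Y_{\nu_\eta}$ of $q(\eta)$. Since $(q',\xi)$ fits $(\eta,\nu_\eta,\otp q(\eta))$, the condition $q$ forces that the pair $\xi<\eta$ is $r$-good.
\renewcommand{\qedsymbol}{{\tiny Lemma \ref{l.rectangle}.} $\Box$}
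\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.forcing}]
Work in the extension by $\PP$. Let $\QQ_r$ consist of the finite partial functions $u$ from $\omega_1$ to $\omega$ such that every pair $\xi<\eta$ in $\dom(u)$ with $u(\xi)=u(\eta)$ is $r$-good for the generic filtration. Order $\QQ_r$ by reverse inclusion.

Consider an uncountable set of conditions. After thinning it out, we may assume that their domains form a $\Delta$-system with root $R$, that they agree on $R$, and that no domain equals $R$. By Lemma~\ref{l.rectangle}, two of them, $u$ and $v$, are such that $a=\dom(u)\setminus R$ lies below $b=\dom(v)\setminus R$ and every pair in $a\times b$ is $r$-good. Any other pair from $\dom(u)\cup\dom(v)$ lies within one of the two domains. So $u\cup v$ is a condition, and $\QQ_r$ is ccc.

Any countable ordinal can be added to the domain of a condition by giving it an unused value. So the union of a $\QQ_r$-generic filter is a total function $\varphi\colon\omega_1\to\omega$. Together with the generic filtration, it witnesses that $\kappa$ codes $r$.
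\end{proof}

\subsection{The well-ordering}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Assume $\BSC$. Then $\MA_{\aleph_1}$ holds, so Theorem~\ref{t.forcing} applies. For each $r\in2^\omega$, the statement ``some ordinal codes $r$'' is forced by $\PP*\dot\QQ_r$. By Lemma~\ref{l.sigma-1} it is $\Sigma_1$ with parameters in $\HH(\omega_2)$, so by Fact~\ref{f.bagaria} it is true. The ordinal in question has a filtration, hence is below $\omega_2$. We have shown:
\begin{equation}\label{e.principle}
\text{every }r\in2^\omega\text{ is coded by an ordinal below }\omega_2.
\end{equation}
By Lemma~\ref{l.unique}, $2^{\aleph_0}\leq\aleph_2$. By Fact~\ref{f.adc}, $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.

Fix an almost disjoint sequence as in Fact~\ref{f.adc}. Say that $\kappa$ \emph{names} $S\subseteq\omega_1$ if $\kappa$ codes some $r$ with $S=S_r$. This relation is $\Sigma_1$ in a single subset of $\omega_1$ which encodes this sequence and the objects of Notation~\ref{n.parameters}. Every subset of $\omega_1$ is named by an ordinal below $\omega_2$, and no ordinal names two sets. Define
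\[
S\prec S'\iff(\exists\kappa)\big(\kappa\text{ names }S\ \wedge\ (\forall\lambda\leq\kappa)\ \lambda\text{ does not name }S'\big).
\]
This orders $\pow(\omega_1)$ by least names, so it is a well-ordering of length $\omega_2$. It is $\Sigma_2$ over $\HH(\omega_2)$. Its complement is given by $S=S'\vee S'\prec S$, so it is $\Delta_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
As noted in \S2, $\BAAFA$ implies $\BSC$. The well-ordering $\prec$ is definable over $\HH(\omega_2)$, so it belongs to $\mathbf L(\pow(\omega_1))$. That model therefore satisfies the Axiom of Choice. The size of MAD families is given by Fact~\ref{f.adc} and $2^{\aleph_0}=\aleph_2$.

Finally, start from a recursive partition of $\omega$ into infinitely many infinite sets. Go through $[\omega]^\omega$ in the order $\prec$, adding each set which is almost disjoint from all sets present so far. Every proper initial segment of this recursion lies in $\HH(\omega_2)$, so the resulting MAD family is definable there from the same parameter as $\prec$.
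\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.rigid}]
Choose the objects of Notation~\ref{n.parameters} and the almost disjoint sequence in $V$. Let $r\in2^\omega\cap W$. By \eqref{e.principle} applied in $W$, some $\kappa<\omega_2$ codes $r$ there. The statement ``$\kappa$ codes some real'' is $\Sigma_1$ with parameters in $\HH(\omega_2)^V$, so it holds in $V$. Let $r'\in V$ be coded by $\kappa$ in $V$.

By Lemma~\ref{l.sigma-1}, $\kappa$ still codes $r'$ in $W$, and so $r=r'$ by Lemma~\ref{l.unique}. Thus $V$ and $W$ have the same reals. By Fact~\ref{f.adc} in $W$, every subset of $\omega_1$ in $W$ is $S_r$ for some real $r$, and hence lies in $V$.
\end{proof}

\section{Questions}

To recognize the least code of a real one must verify that smaller ordinals fail to code it. We know of no $\Sigma_1$ way to certify that an ordinal codes no real at all, and this is why our well-ordering is only $\Delta_2$.

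\begin{question}
Does $\BSC$, or $\BAAFA$, imply in general that $\pow(\omega_1)$ has a well-ordering which is $\Sigma_1$-definable over $\HH(\omega_2)$ from a parameter?
\end{question}

For $\BPFA$, the analogue of the next question has a positive answer \cite{caicedo-velickovic}.

\begin{question}
If both $V$ and $W$ satisfy $\BAAFA$, can the assumption of $\Sigma_1$-elementarity be dropped from Corollary~\ref{c.rigid}?
\end{question}

By Lemma~\ref{l.unique}, the product $\QQ_r\times\QQ_{r'}$ collapses $\omega_1$ when $r\neq r'$. So our proof makes essential use of ccc posets which are not productively ccc.

\begin{question}
Does the bounded forcing axiom for iterations of a $\sigma$-closed poset followed by a Knaster poset imply $2^{\aleph_0}=\aleph_2$?
\end{question}

\end{document}
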